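\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\title{On log flips and rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14E30, 14B05}

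\begin{document}
\maketitle

\begin{abstract}
We show that the product of any singularity with a line occurs, \'etale locally, on a rational variety, and that projective birational modifications of the singularity can be carried along. This reduces several problems on log canonical pairs to the case of rational varieties: the ACC for minimal log discrepancies, the existence of log flips and the finite generation of log canonical rings in every characteristic, and termination over a birational base in characteristic zero. These are reductions only; the problems themselves are not solved here.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$, of arbitrary characteristic unless otherwise stated. Terminology is fixed in section 2, and for the rest we refer to Koll\'ar--Mori \cite{KM}.

Now that log minimal models have been constructed in characteristic zero, the main open part of the log minimal model program (LMMP) is the following

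\begin{conj}[Termination]\label{c-term}
Every sequence of log flips of a lc pair is finite.
\end{conj}

Birkar \cite{B} showed that the LMMP with scaling in dimension $d-1$ gives log minimal models of effective lc pairs in dimension $d$. Birkar--Cascini--Hacon--M$^c$Kernan \cite{BCHM} constructed log minimal models of klt pairs with big boundary. Recent preprints of OpenAI prove the existence of log minimal models \cite{O1} and abundance \cite{O2} for projective lc pairs with rational boundary, and termination for such pairs in dimension four \cite{O3}. Hashizume \cite{Ha} proved termination for klt pairs with big boundary in all dimensions. All of these results are in characteristic zero.

Shokurov \cite{Sh} reduced Conjecture \ref{c-term} to two properties of minimal log discrepancies. One is lower semicontinuity, for which see Landi \cite{La}. The other is

\begin{conj}[ACC]\label{c-acc}
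Fix a natural number $d$ and a set $\Gamma\subset[0,1]$ satisfying the descending chain condition. Then the numbers $\mld_x(X,B)$, where $(X,B)$ is lc of dimension $d$ and the coefficients of $B$ are in $\Gamma$, satisfy the ascending chain condition.
\end{conj}

Inductive approaches to termination apply to effective pairs and, under additional hypotheses, to uniruled pairs which are not rationally connected \cite{MRC}. This leaves the rationally connected case, and one might hope that the special geometry of such varieties makes it easier. We show that for local questions rational varieties are already as complicated as arbitrary ones.

\begin{thm}\label{t-main}
Let $(X/Z,B)$ be a lc pair of dimension $d\ge 1$, where $Z$ is affine and $X\to Z$ is birational, and let $T_0\subsetneq Z$ be a closed subset. Then there are
\begin{itemize}
\item[(1)] a lc pair $(X'/Z',B')$ of dimension $d+1$, where $X'$ is rational, $X'\to Z'$ is birational, and $B'$ has the same set of coefficients as $B$, and
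\item[(2)] \'etale morphisms $p\colon U\to Z\times\A^1$ and $q\colon U\to Z'$, where $q$ is surjective and $p(U)\supseteq T_0\times \A^1$,
\end{itemize}
such that the pullbacks to $U$ of $(X\times\A^1,B\times\A^1)$ and $(X',B')$ are isomorphic over $U$.
\end{thm}

The first application is to singularities.

\begin{cor}\label{c-mld}
Let $(X,B)$ be a lc pair of dimension $d$ and $x\in X$ a non-generic point. Then there are a lc pair $(X',B')$ of dimension $d+1$, with $X'$ rational and with coefficients among those of $B$, and a point $x'\in X'$ such that
$$\mld_{x'}(X',B')=\mld_x(X,B).$$
If $B$ is rational, the Cartier indices of $K_X+B$ at $x$ and of $K_{X'}+B'$ at $x'$ are equal. In particular, Conjecture \ref{c-acc} for rational varieties of dimension $d+1$ implies Conjecture \ref{c-acc} in dimension $d$.
\end{cor}

Together with \cite{Sh} and \cite{La}, this reduces Conjecture \ref{c-term} for projective pairs in characteristic zero to the ACC for rational varieties. For flips over a birational base we get a direct reduction which involves neither the ACC nor semicontinuity.

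\begin{thm}\label{t-term}
Assume that $k$ has characteristic zero. Suppose that log flips terminate for lc pairs $(X'/Z',B')$ of dimension $d+1$ with $X'$ rational and $X'\to Z'$ birational. Then extremal log flips terminate for all $\Q$-factorial lc pairs $(X/Z,B)$ of dimension $d$ with $X\to Z$ birational.
\end{thm}

The last two statements are of interest in positive characteristic. Their proofs do not use resolution of singularities.

\begin{thm}\label{t-fg}
Suppose that $R(X'/Z',B')$ is finitely generated for every lc pair of dimension $d+1$ with $B'$ rational, $X'$ rational, and $X'\to Z'$ birational. Then $R(X/Z,B)$ is finitely generated for every lc pair of dimension $d$ with $B$ rational and $X\to Z$ birational. In particular, log flips of lc pairs with rational boundary exist in dimension $d$.
\end{thm}

\begin{cor}\label{c-fg}
If the hypothesis of Theorem \ref{t-fg} holds in dimension $d+2$, then the log canonical ring of every projective lc pair of dimension $d$ with rational boundary is finitely generated.
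\end{cor}

We should say plainly that these results fall well short of Conjectures \ref{c-term} and \ref{c-acc}, and that they prove no new case of either.

The method is elementary. We project $Z$ birationally onto a hypersurface $f=0$ and put it in a pencil $f+yg=0$. The total space of the pencil is rational, and for suitable $g$ the pencil is \'etale locally trivial along a prescribed divisor. The trivialisation is the classical substitution in Tougeron's implicit function theorem \cite{To}. Moving modifications across a formal isomorphism is familiar from Artin \cite{Ar}, and the passage to a cone in Corollary \ref{c-fg} is standard.

\section{Basics}

A \emph{pair} $(X/Z,B)$ is given by a projective morphism $X\to Z$ of normal quasi-projective varieties and an $\R$-divisor $B$ on $X$, with coefficients in $[0,1]$, for which $K_X+B$ is $\R$-Cartier. We omit $Z$ when it plays no role. We write $a(E,X,B)$ for the log discrepancy of a prime divisor $E$ on a normal birational model of $X$. The pair is \emph{lc} if all log discrepancies are nonnegative. For a non-generic, not necessarily closed, point $x\in X$, the number $\mld_x(X,B)$ is the infimum of $a(E,X,B)$ over the divisors whose centre has generic point $x$.

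For rational $B$ and $\pi\colon X\to Z$, put
$$R(X/Z,B)=\bigoplus_{m\ge 0}\pi_*\OO_X(\rddown{m(K_X+B)}).$$

\begin{defn}
A \emph{log flip}$/Z$ of $(X/Z,B)$ is a diagram $X\to Y\leftarrow X^+$ of small projective birational morphisms of normal varieties which are projective over $Z$, such that
\begin{itemize}
\item[(1)] $X\to Y$ is not an isomorphism, and
\item[(2)] $-(K_X+B)$ and $K_{X^+}+B^+$ are ample$/Y$, where $B^+$ is the birational transform of $B$.
\end{itemize}
It is \emph{extremal} if $\rho(X/Y)=1$.
\end{defn}

The flips in the hypothesis of Theorem \ref{t-term} are not required to be extremal, nor the varieties to be $\Q$-factorial.

\begin{defn}
Let $T\subsetneq Z$ be a closed subset of a normal variety. A \emph{$T$-model} of $Z$ is a projective birational morphism $\pi\colon X\to Z$ from a normal variety which admits an ample$/Z$ Cartier divisor supported in $\pi^{-1}(T)$.
\end{defn}

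A $T$-model is finite over $Z\setminus T$, hence an isomorphism there. Every projective birational morphism from a normal variety is a $T$-model for some $T$. A $T$-model remains one if we enlarge $T$ or restrict to an open subset of $Z$.

\begin{rem}\label{r-descent}
(i) A reflexive sheaf is invertible at a point if and only if it is so after a flat local base change. So being Cartier or $\Q$-Cartier can be tested on an \'etale cover. The same holds for being $\R$-Cartier, because the $\R$-Cartier divisors with support in a given divisor form a subspace defined over $\Q$.

(ii) Normality, log canonicity, and minimal log discrepancies can be tested on an \'etale cover. Relative ampleness and smallness can be tested on an \'etale cover of the base.

(iii) Finite generation of a quasi-coherent algebra descends along faithfully flat morphisms of finite type.
\end{rem}

\section{Proofs}

We begin with the behaviour of log discrepancies under taking the product with a line.

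\begin{lem}\label{l-product}
Let $(X,B)$ be a lc pair. Then $(X\times\A^1,B\times\A^1+X\times\{0\})$ is lc. If $x\in X$ is a non-generic point and $\eta$ is the generic point of $\overline{\{x\}}\times\A^1$, then
$$\mld_\eta(X\times\A^1,B\times\A^1)=\mld_x(X,B).$$
\end{lem}

\begin{proof}
Let $F$ be a divisor over $X\times\A^1$, and put $\Delta=B\times\A^1+X\times\{0\}$. If $\ord_F$ is trivial on $k(X)$, then the centre of $F$ dominates $X$. The pair is simple normal crossing at its generic point, so $a(F,X\times\A^1,\Delta)\ge 0$.

Otherwise, by Abhyankar's inequality and \cite[Lemma 2.45]{KM}, the restriction of $\ord_F$ to $k(X)$ is $c\ord_E$, where $c$ is a positive integer and $E$ is a prime divisor on a normal model $Y\to X$. The centre of $F$ on $Y\times\A^1$ lies over the generic point of $E$. There, the divisor $\Sigma=E\times\A^1+Y\times\{0\}$ is simple normal crossing. Thus,
$$a(F,X\times\A^1,\Delta)=a(F,Y\times\A^1,\Sigma)+c\,a(E,X,B)\ge a(E,X,B)\ge 0.$$
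This proves the first assertion.

If $F$ has centre $\eta$, then $E$ has centre $x$. Dropping $X\times\{0\}$ from $\Delta$ does not decrease log discrepancies, so $\mld_\eta\ge\mld_x$. The divisors $E\times\A^1$ give the opposite inequality.
\end{proof}

\begin{prop}\label{p-pencil}
Let $Z$ be a normal affine variety of dimension $d\ge 1$, and let $T_0\subsetneq Z$ be closed. Then there are a normal rational variety $Z'$ of dimension $d+1$, \'etale morphisms
$$Z\times\A^1\xleftarrow{\ p\ }U\xrightarrow{\ q\ }Z'$$
with $q$ surjective, and nonzero regular functions on $Z$ and $Z'$, both denoted by $h$, such that
\begin{itemize}
\item[(1)] $h$ vanishes on $T_0$,
\item[(2)] $p^*h=q^*h$, and
\item[(3)] for every $N\ge 1$, the maps $p$ and $q$ are isomorphisms over the closed subschemes $(h^N=0)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1.} By separable Noether normalisation, there is a finite separable morphism $(z_1,\dots,z_d)\colon Z\to\A^d$. Choose a primitive element $z_0\in\OO(Z)$ of the corresponding field extension, and let $f\in k[z_0,\dots,z_d]$ be its minimal polynomial. Then $Z$ is the normalisation of
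$$V=(f=0)\subset\A^{d+1}.$$
By separability, $f$ does not divide $\delta:=\partial f/\partial z_0$. Pick a nonzero $h\in k[z_1,\dots,z_d]$ vanishing on the image of $T_0$. Note that $f$ does not divide $h$.

Put
$$V'=(f+y\,\delta^2h=0)\subset\A^{d+1}\times\A^1,$$
where $y$ is the coordinate on the last factor. This equation is linear in $y$ with coprime coefficients. So $V'$ is an integral hypersurface, and its projection to $\A^{d+1}$ is birational. Let $Z''$ be the normalisation of $V'$. It is a rational variety of dimension $d+1$.

\medskip
\emph{Step 2.} For a new variable $u$, Taylor expansion gives a polynomial $R\in k[z_0,\dots,z_d,u]$ such that
$$f(z_0+\delta hu,z_1,\dots,z_d)=f+\delta^2h\,(u+hu^2R).$$
This involves no division, so it is valid in every characteristic. Define two endomorphisms of $\A^{d+2}$ by
\begin{align*}
p_0(z_0,\dots,z_d,u)&=(z_0+\delta hu,z_1,\dots,z_d,u),\\
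q_0(z_0,\dots,z_d,u)&=(z_0,z_1,\dots,z_d,u+hu^2R).
\end{align*}
The identity above says that
$$p_0^*f=q_0^*(f+y\delta^2h).$$
Moreover, $p_0^*h=q_0^*h=h$, and both maps restrict to the identity on the scheme $(h=0)$.

Since $h$ depends on neither $z_0$ nor $u$, the Jacobian determinants of $p_0$ and $q_0$ are
$$1+hu\,\frac{\partial\delta}{\partial z_0}\qquad\text{and}\qquad 1+h\,\frac{\partial(u^2R)}{\partial u}$$
respectively. Hence both maps are \'etale on an open subset $U_0\subset\A^{d+2}$ containing $(h=0)$.

\medskip
\emph{Step 3.} Put
$$U_1=U_0\cap p_0^{-1}(V\times\A^1)=U_0\cap q_0^{-1}(V').$$
This scheme is \'etale over both $V\times\A^1$ and $V'$, and both maps are isomorphisms over $(h=0)$. Let $U$ be its normalisation, which may be disconnected. Normalisation commutes with \'etale base change, so
$$U=U_1\times_{V\times\A^1}(Z\times\A^1)=U_1\times_{V'}Z''.$$
The projections $p\colon U\to Z\times\A^1$ and $q\colon U\to Z''$ are therefore \'etale, and they are isomorphisms over $(h=0)$.

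An \'etale morphism which is an isomorphism over a closed subscheme is also an isomorphism over all its nilpotent thickenings. This gives (3). Finally, take $Z'=q(U)$, which is an open subset of $Z''$ containing $(h=0)$.
\end{proof}

\begin{lem}\label{l-transfer}
In the setting of Proposition \ref{p-pencil}, put $T=(h=0)\subset Z$. To each $T$-model $X\to Z$ one can assign a projective birational morphism $X'\to Z'$, with $X'$ normal, such that:
\begin{itemize}
\item[(1)] $X_U:=(X\times\A^1)\times_{Z\times\A^1}U$ is isomorphic over $U$ to $X'\times_{Z'}U$, compatibly with the birational maps to $U$;
\item[(2)] for each prime divisor $D$ of $X$ lying over $T$, there is a unique prime divisor $D'$ of $X'$ having the same pullback to $X_U$ as $D\times\A^1$;
\item[(3)] a morphism $X\to Y$ of $T$-models over $Z$ induces a morphism $X'\to Y'$ over $Z'$, and $X\to Y$ is small, or an isomorphism, if and only if $X'\to Y'$ is.
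\end{itemize}
\end{lem}

\begin{proof}
Write $\pi\colon X\to Z$, and let $A$ be an ample$/Z$ Cartier divisor supported over $T$. After subtracting a multiple of the divisor of $h$, we can assume that $-A\ge 0$. For $m\gg 0$, the variety $X$ is then the blowup of the ideal
$$\mathfrak a=\pi_*\OO_X(mA)\subseteq\OO_Z.$$
This ideal is cosupported in $T$, so it contains $h^N$ for some $N$.

By Proposition \ref{p-pencil}(3), there is a unique ideal $\mathfrak a'\subseteq\OO_{Z'}$ containing $h^N$ such that $\mathfrak a'\OO_U=\mathfrak a\OO_U$. Let $X'$ be the blowup of $\mathfrak a'$. Blowups commute with flat base change, which proves (1). The map $X_U\to X'$ is \'etale and surjective, so $X'$ is normal.

The maps $X_U\to X\times\A^1$ and $X_U\to X'$ are base changes of $p$ and $q$. Hence they are isomorphisms over $(h=0)$, and (2) follows.

For (3), consider the closure of the graph of the birational map $X'\bir Y'$. Its formation commutes with the flat base change $q$. After this base change it projects isomorphically onto $X_U$. Since $q$ is faithfully flat, $X'\bir Y'$ is a morphism.

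The exceptional loci of $X\to Y$ and $X'\to Y'$ lie over $(h=0)$. There, the two \'etale maps identify $\operatorname{Exc}(X\to Y)\times\A^1$ with $\operatorname{Exc}(X'\to Y')$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Enlarge $T_0$ so that $X$ is a $T_0$-model and $\Supp B$ lies over $T_0$. Apply Proposition \ref{p-pencil} and Lemma \ref{l-transfer}. Writing $B=\sum b_jD_j$, put $B'=\sum b_jD_j'$.

The variety $X'$ is birational to $Z'$, so it is rational. The pairs $(X\times\A^1,B\times\A^1)$ and $(X',B')$ have the same \'etale pullback to $X_U$, and $X_U\to X'$ is surjective. By Lemma \ref{l-product} and Remark \ref{r-descent}, the divisor $K_{X'}+B'$ is $\R$-Cartier and $(X',B')$ is lc. Finally, $p(U)\supseteq T_0\times\A^1$ by Proposition \ref{p-pencil}(1) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-mld}]
Replace $X$ with an affine neighbourhood of $x$, and apply Theorem \ref{t-main} with $Z=X$ and $T_0=\overline{\{x\}}$. Let $\eta$ be the generic point of $T_0\times\A^1$, let $\xi\in U$ be a point over $\eta$, and put $x'=q(\xi)$.

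By Lemma \ref{l-product} and Remark \ref{r-descent}(ii), the minimal log discrepancies at $x$, $\eta$, $\xi$ and $x'$ are all equal. The local homomorphisms
$$\OO_{X,x}\to\OO_{X\times\A^1,\eta}\to\OO_{U,\xi}\leftarrow\OO_{X',x'}$$
are flat, so the Cartier indices agree by Remark \ref{r-descent}(i).
\end{proof}

To carry an infinite sequence of flips across, we need one closed subset $T_0$ which works for all the models at once.

\begin{lem}\label{l-uniform}
Assume that $k$ has characteristic zero. Let $(X_1/Z,B_1)$ be a $\Q$-factorial lc pair with $X_1\to Z$ birational, and let $X_i\to Y_i\leftarrow X_{i+1}$ be a sequence of extremal log flips$/Z$ starting with it. Then there is a closed subset $T_0\subsetneq Z$ such that all the $X_i$ and $Y_i$ are $T_0$-models and all the $\Supp B_i$ lie over $T_0$.
\end{lem}

\begin{proof}
We use the contraction theorem for lc pairs \cite{Am}\cite[Theorem 1.1]{Fu}: a Cartier divisor on $X_i$ which is numerically trivial$/Y_i$ is the pullback of a Cartier divisor on $Y_i$. As usual, it also implies that all the $X_i$ are $\Q$-factorial.

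Choose finitely many prime divisors on $X_1$ which span $N^1(X_1/Z)_\Q$. Let $T_0$ be the union of their images and the image of $\Supp B_1$. Let $\mathcal D_i$ be the $\Q$-vector space spanned by their birational transforms on $X_i$. The members of $\mathcal D_i$, as well as $B_i$, are supported over $T_0$.

We claim that $\mathcal D_i$ surjects onto $N^1(X_i/Z)_\Q$. Assume this for $i$. Let $G^+$ be a $\Q$-divisor on $X_{i+1}$, let $G$ be its birational transform on $X_i$, and choose $D\in\mathcal D_i$ with $G\equiv D/Z$. Then $G-D$ is the pullback of a $\Q$-Cartier divisor on $Y_i$ which is numerically trivial$/Z$. The birational transform of $G-D$ on $X_{i+1}$ is the pullback of the same divisor, so it is numerically trivial$/Z$. The claim follows by induction.

In particular, $\mathcal D_i$ contains an ample$/Z$ divisor, so $X_i$ is a $T_0$-model. The space $\mathcal D_i$ also contains a divisor numerically equivalent$/Z$ to the pullback of an ample$/Z$ divisor on $Y_i$. This divisor descends to an ample$/Z$ $\Q$-Cartier divisor on $Y_i$ supported over $T_0$. Thus, $Y_i$ is a $T_0$-model too.
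\end{proof}

\begin{proof}[Proof of Theorem \ref{t-term}]
Suppose that there is an infinite sequence of extremal log flips $X_i\to Y_i\leftarrow X_{i+1}$ over $Z$ starting with $(X/Z,B)$. Take $T_0$ as in Lemma \ref{l-uniform}.

Cover $Z$ by finitely many affine open subsets. Over one of them, infinitely many of the flips are nontrivial. Restrict to this open subset and discard the steps which become isomorphisms. We get an infinite sequence of log flips, possibly no longer extremal, between $T_0$-models of an affine variety.

Apply Proposition \ref{p-pencil} once, and then apply Lemma \ref{l-transfer} to all the $X_i$ and $Y_i$. We obtain diagrams
$$X_i'\to Y_i'\leftarrow X_{i+1}'$$
of small projective birational morphisms over the same $Z'$, in which $X_i'\to Y_i'$ is not an isomorphism. As in the proof of Theorem \ref{t-main}, we also obtain lc pairs $(X_i'/Z',B_i')$.

After pulling back to $U$, we see that $B_{i+1}'$ is the birational transform of $B_i'$. We also see that $-(K_{X_i'}+B_i')$ and $K_{X_{i+1}'}+B_{i+1}'$ are ample$/Y_i'$. So we have an infinite sequence of log flips$/Z'$ of rational varieties of dimension $d+1$, contradicting the hypothesis.
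\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fg}]
We may assume that $Z$ is affine. Choose $T_0$ so that $X\to Z$ is an isomorphism outside $T_0$, and apply Theorem \ref{t-main}. Let $r\colon U\to Z$ be the composition of $p$ with the projection. By flat base change,
$$r^*R(X/Z,B)\simeq q^*R(X'/Z',B').$$
The right hand side is finitely generated by hypothesis. By Remark \ref{r-descent}(iii), $R(X/Z,B)$ is finitely generated over the open set $r(U)$, which contains $T_0$. It is also finitely generated over $Z\setminus T_0$, because there $X=Z$ and $K_X+B$ is $\Q$-Cartier. These two open sets cover $Z$.

If $X\to Z$ is a flipping contraction, then $\Proj_Z R(X/Z,B)$ is its flip \cite[Lemma 6.2, Corollary 6.4]{KM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-fg}]
Let $(X,B)$ be a projective lc pair of dimension $d\ge 1$ with $B$ rational, and let $A$ be an ample Cartier divisor. Put
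$$L=\Spec_X\bigoplus_{j\ge 0}\OO_X(jA),\qquad Z=\Spec\bigoplus_{j\ge 0}H^0(X,jA).$$
The morphism $L\to Z$ is projective and birational.

Let $\rho\colon L\to X$ be the projection, $S$ the zero section, and $\Delta=S+\rho^*B$. By Lemma \ref{l-product}, $(L/Z,\Delta)$ is a lc pair of dimension $d+1$. Since $K_L+S\sim\rho^*K_X$, the ring of global sections of $R(L/Z,\Delta)$ is
$$\bigoplus_{m\ge 0}\ \bigoplus_{j\ge 0}H^0(X,\rddown{m(K_X+B)}+jA).$$
By Theorem \ref{t-fg}, this ring is finitely generated over $\OO(Z)$, hence over $k$. Its quotient by the ideal of terms with $j>0$ is the log canonical ring of $(X,B)$, which is therefore finitely generated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. 240 (2003), 214--233.

\bibitem{Ar} M. Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. 91 (1970), 88--135.

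\bibitem{B} C. Birkar, \emph{On existence of log minimal models}, Compos. Math. 146 (2010), 919--928.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. M$^c$Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Fu} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\bibitem{Ha} K. Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{La} A. Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem{O1} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs}, preprint (2026), github.com/openai/math.

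\bibitem{O2} OpenAI, \emph{Log abundance in characteristic zero}, preprint (2026), github.com/openai/math.

\bibitem{O3} OpenAI, \emph{Termination for projective log canonical fourfolds with rational boundary}, preprint (2026), github.com/openai/math.

\bibitem{Sh} V. V. Shokurov, \emph{Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. 246 (2004), 315--336.

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968), 177--240.

\bibitem{MRC} \emph{Termination of flips for uniruled generalized log canonical pairs with positive dimensional maximal rationally connected fibration}, arXiv:2612.30994.

\end{thebibliography}

\end{document}
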